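\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{innerAssumption}{Assumption}
\newenvironment{Assumption}[1]
{\renewcommand\theinnerAssumption{#1}\innerAssumption}{\endinnerAssumption}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}
\def\Pc{\mathcal P}\def\Wc{\mathcal W}\def\Mc{\mathcal M}
\def\Hc{\mathcal H}\def\Dc{\mathcal D}\def\Uc{\mathcal U}
\def\eps{\varepsilon}\def\trans{^{\intercal}}
\def\uv{\underline v}\def\ov{\overline v}
\def\be{\mathbf e}\def\ex{\mathrm e}
\def\bmu{\boldsymbol\mu}\def\bnu{\boldsymbol\nu}
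\allowdisplaybreaks

\begin{document}

\title{Master Bellman equation in the Wasserstein space:\\
Comparison without Lipschitz continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Crandall--Lions viscosity solutions of the Bellman equation of mean field control when the coefficients are only bounded and continuous. If at every point some action produces a non-zero volatility, we identify the largest subsolution and the smallest supersolution, and so obtain a necessary and sufficient condition for comparison. The condition holds whenever the relaxed state equation has pathwise uniqueness. It also holds for uniformly elliptic equations that are Lipschitz in the measure, for a Kantorovich-type distance, and have an arbitrary modulus of continuity in the state. For fully degenerate equations, pathwise uniqueness implies comparison of continuous solutions as soon as the volatility is H\"older continuous with exponent larger than $1/2$. In particular, Osgood's condition on the drift is sufficient for uniqueness, and we show that it is necessary. The volatility may depend on the control and on the law throughout.
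\end{abstract}

\section{Introduction}

The purpose of this paper is to determine how much regularity of the coefficients is needed for the uniqueness of viscosity solutions to the Master Bellman equation
\begin{equation}\label{HJB}
\begin{cases}
\displaystyle\partial_tu(t,\mu)+\int_{\R^d}\sup_{a\in A}\Big\{f(t,x,\mu,a)+b(t,x,\mu,a)\cdot\partial_\mu u(t,\mu)(x)\\[2mm]
\displaystyle\qquad\qquad+\,\frac12\textup{tr}\big[(\sigma\sigma\trans)(t,x,\mu,a)\,\partial_x\partial_\mu u(t,\mu)(x)\big]\Big\}\mu(dx)=0,\\[2mm]
\displaystyle u(T,\mu)=\mathbf g(\mu):=\int_{\R^d}g(x,\mu)\,\mu(dx),
\end{cases}
\end{equation}
on $[0,T]\times\Pc_2(\R^d)$. This is the dynamic programming equation for the optimal control of McKean--Vlasov diffusions.

Cosso, Gozzi, Kharroubi, Pham and Rosestolato \cite[Theorem 5.1]{CGKPR} gave a comparison theorem for bounded continuous Crandall--Lions solutions of \eqref{HJB}. They take $A$ compact and the coefficients bounded, Lipschitz in $(x,\mu)$ and H\"older in time, with $\sigma$ of class $C^{1,2}$ and independent of $\mu$. Their treatment of supersolutions uses test functions of the joint law of state and action. Cheung, Tai and Qiu \cite{CTQ} pointed out the difficulty of justifying such test functions from the standard definition. They and Bayraktar et al.\ \cite{BCEQTZ} include them in a stronger notion of supersolution, and also treat common noise. Other approaches rely on Fourier--Wasserstein distances \cite{SY,BEZ,BEHZ}, on entropy penalization or particle approximation for semilinear equations \cite{DS,DJS}, on a non-linear Stegall lemma \cite{BL}, or on a lifting to the space of processes \cite{ZTZ}. To our knowledge, the available comparison results for the second-order equation \eqref{HJB} all require dynamics that are at least Lipschitz in the state and in the measure.

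We keep the equation and the test functions of \cite{CGKPR}, and we let $\sigma$ depend on $\mu$. The rewards $f,g$ are only bounded and continuous. We prove the following.
\begin{enumerate}[1)]
\item \emph{An exact criterion.} Suppose that at every $(t,x,\mu)$ some action has non-zero volatility. With no modulus of continuity on $b$ or $\sigma$, there are a largest subsolution $\ov$ and a smallest supersolution $\uv$, both given by control formulas. Comparison of semicontinuous solutions holds if and only if $\uv=\ov$ (Theorem \ref{T:Extremal}).
\item \emph{Pathwise uniqueness implies comparison.} This is true in the situation of item 1). It is also true for arbitrarily degenerate equations if $\sigma$ is H\"older continuous with exponent $\gamma>1/2$ and the supersolution is continuous (Theorem \ref{T:Comparison}). The second case contains \cite[Theorem 5.1]{CGKPR}, and covers Osgood and monotone drifts.
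\item \emph{Under uniform ellipticity any modulus in the state is allowed.} It suffices that $b$ and $\sigma$ be Lipschitz in the measure, for $\Wc_1$ or for the distance dual to a H\"older seminorm (Theorem \ref{T:Comparison}).
\item \emph{Osgood's condition is optimal.} For every concave modulus that violates it, there is an equation with $\sigma=I_d$ whose drift has that modulus and which has a continuum of bounded continuous solutions (Proposition \ref{P:Sharp}).
\end{enumerate}
We do not know whether the H\"older assumption in item 2) can be removed, nor whether item 3) holds with $\Wc_2$. Common noise and unbounded coefficients are not considered.

As in \cite{CGKPR}, we compare sub- and supersolutions separately with value functions, using step controls for supersolutions. Instead of smoothing the value function, we prove optimality principles, in the spirit of \cite{Soravia} in finite dimension. The tool is the proximal aiming, or extremal shift, method of Krasovskii and Subbotin; see \cite{CLSW}, and \cite{Averboukh} for viability in the Wasserstein space. It shows that a supersolution, increased by the running reward, decreases along some trajectory of each continuous feedback.

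The main difficulty is that a step control is not a feedback: two particles at the same place may use different actions. We therefore show that the supersolution property survives when the population is split into labelled groups (Theorem \ref{T:Split}). At a contact point, Lyapunov's convexity theorem makes the label a function of the position, except on atoms. A penalization with a conical singularity forces the volatility to vanish on the atoms. These are then opened by an explicit feedback, whose errors are summed over all small scales in the Kolmogorov distance.

Section \ref{S:Control} describes the control problem and Section \ref{S:HJB} introduces viscosity solutions. Section \ref{S:VP} derives monotone flows from a variational principle. Section \ref{S:Split} proves the splitting theorem, and Section \ref{S:Comparison} contains the main results. Appendix \ref{S:App} contains an estimate on Gaussian mixtures and the proof that $\uv=\ov$ in the elliptic case.

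\section{Mean field optimal control problem}\label{S:Control}

\paragraph{Coefficients and relaxed actions.}
The space $\Pc_2(\R^d)$ carries the Wasserstein distance $\Wc_2$, and $\langle\psi,\mu\rangle:=\int\psi\,d\mu$. The functions $b,\sigma,f$ are defined on $[0,T]\times\R^d\times\Pc_2(\R^d)\times A$, with values in $\R^d$, $\R^{d\times m}$, $\R$, and $g$ is a real function on $\R^d\times\Pc_2(\R^d)$. The following assumption is in force in the whole paper.

\begin{Assumption}{(A)}\label{AssA}
The metric space $A$ is compact. The functions $b,\sigma,f,g$ are continuous and bounded by a constant $K>0$.
\end{Assumption}

Let $N=d^2+d+2$. A \emph{relaxed action} consists of $a_1,\ldots,a_N\in A$ and a probability vector $(\lambda_1,\ldots,\lambda_N)$. Its coefficients are
\[
\sum_l\lambda_lb(\cdot,a_l),\qquad\big(\sqrt{\lambda_1}\,\sigma(\cdot,a_1),\ldots,\sqrt{\lambda_N}\,\sigma(\cdot,a_N)\big),\qquad\sum_l\lambda_lf(\cdot,a_l).
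\]
Passing to relaxed actions leaves \eqref{HJB} unchanged. It preserves \ref{AssA}, as well as \ref{AssN}, \ref{AssH}, \ref{AssE} and \eqref{Osgood} below. \emph{From now on $A,b,\sigma,f$ denote the relaxed data.} By Carath\'eodory's theorem, the sets $\{(b,\sigma\sigma\trans,f)(t,x,\mu,a):a\in A\}$ are then convex.

\paragraph{State equation and further assumptions.}
On a filtered probability space with a Brownian motion $B$ and a progressively measurable $A$-valued control $\alpha$, consider
\begin{equation}\label{SDE}
dX_s=b(s,X_s,\P_{X_s},\alpha_s)\,ds+\sigma(s,X_s,\P_{X_s},\alpha_s)\,dB_s,\qquad X_t=\xi\in L^2(\mathcal F_t).
\end{equation}
Each of the next assumptions is used only where it is mentioned.

\begin{Assumption}{(N)}\label{AssN}
For every $(t,x,\mu)$ there is $a\in A$ with $\sigma(t,x,\mu,a)\neq0$.
\end{Assumption}

\begin{Assumption}{(H)}\label{AssH}
There are $\gamma\in(1/2,1)$ and $C\geq0$ such that, for all values of the arguments,
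$|\sigma(t,x,\mu,a)-\sigma(t,x',\mu',a)|\leq C(|x-x'|+\Wc_2(\mu,\mu'))^\gamma$.
\end{Assumption}

\begin{Assumption}{(U)}\label{AssU}
On every filtered probability space, and for all $t,\xi,B,\alpha$, equation \eqref{SDE} has at most one solution.
\end{Assumption}

For $\beta\in(0,1]$, let $[h]_\beta$ be the best constant in $|h(x)-h(y)|\leq C(|x-y|^\beta+|x-y|)$, and set $d_\beta(\mu,\mu'):=\sup\{\langle h,\mu-\mu'\rangle:[h]_\beta\leq1\}$. Then $\Wc_1\leq d_\beta\leq\Wc_1+\Wc_1^\beta$.

\begin{Assumption}{(E)}\label{AssE}
The matrix $\sigma\sigma\trans$ is uniformly positive definite, and $\sigma$ is uniformly continuous in $(t,x)$, uniformly in $(\mu,a)$. For some $\beta\in(0,1]$, the functions $b$ and $\sigma$ are $d_\beta$-Lipschitz in $\mu$, uniformly in $(t,x,a)$.
\end{Assumption}

\begin{Remark}\label{R:Osgood}\upshape
Assumption \ref{AssU} follows from the one-sided Osgood condition
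\begin{multline}\label{Osgood}
2(x-x')\cdot\big(b(t,x,\mu,a)-b(t,x',\mu',a)\big)+|\sigma(t,x,\mu,a)-\sigma(t,x',\mu',a)|^2\\
\leq\ \rho\big(|x-x'|^2+\Wc_2(\mu,\mu')^2\big),
\end{multline}
where $\rho$ is a concave modulus with $\int_{0+}dr/\rho(r)=\infty$. Indeed, by It\^o's formula and Jensen's inequality, $y(s)=\E|X_s-X'_s|^2$ satisfies $y(s)\leq\int_t^s\rho(2y(r))\,dr$, so $y=0$. Condition \eqref{Osgood} allows the modulus $r\log(1/r)$ for $b$ and the modulus $r\sqrt{\log(1/r)}$ for $\sigma$, and such a $\sigma$ satisfies \ref{AssH}. One may also add to $b$ any bounded continuous term $b_0(t,x,a)$ such that $-b_0$ is monotone in $x$.
\end{Remark}

\paragraph{Labels and flows.}
Let $I$ be a finite set of \emph{labels}, with the discrete metric, and let $E=\R^d\times I$, with points $e=(x,i)$. Functions on $\R^d$ or on $\Pc_2(\R^d)$ are extended to $E$ or to $\Pc_2(E)$ by forgetting the label. With derivatives taken in $x$, we write
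\[
L^a_{t,\nu}\psi(e):=b(t,x,\nu,a)\cdot D\psi(e)+\tfrac12\textup{tr}\big[(\sigma\sigma\trans)(t,x,\nu,a)D^2\psi(e)\big].
\]
A \emph{flow} on $[t,s]$ is a continuous curve $(\nu_r)$ in $\Pc_2(E)$, together with a Borel probability kernel $\kappa_r(e,da)$, such that, in integral form,
\[
\frac d{dr}\langle\psi,\nu_r\rangle=\iint L^a_{r,\nu_r}\psi(e)\,\kappa_r(e,da)\,\nu_r(de),\qquad\psi\in C_c^\infty(E).
\]
Its running reward is $F_{t,s}:=\int_t^s\iint f(r,x,\nu_r,a)\,\kappa_r(e,da)\,\nu_r(de)\,dr$. A \emph{feedback} is a probability kernel $\kappa(r,e,\nu)=\sum_l\kappa_l(r,e,\nu)\delta_{a_l}$, with a finite list of actions and continuous weights. A flow \emph{follows} $\kappa$ if $\kappa_r(e,\cdot)=\kappa(r,e,\nu_r)$. We record some standard facts.

\begin{Lemma}\label{L:Flows}\
\begin{enumerate}[\upshape1)]
\item Given a flow, let $\bar b(r,e)$ be the $\kappa_r(e,\cdot)$-average of $b$, and let $\Sigma(r,e)$ be a Borel matrix such that $\Sigma\Sigma\trans$ is the average of $\sigma\sigma\trans$. Take any filtered space with a Brownian motion $B$ of the appropriate dimension and an $\mathcal F_t$-measurable pair $(\xi,\iota)$ of law $\nu_t$. On an extension of this space there is a solution of $dX_r=\bar b(r,X_r,\iota)dr+\Sigma(r,X_r,\iota)dB_r$, $X_t=\xi$, such that $(X_r,\iota)$ has law $\nu_r$ for all $r$.
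\item A sequence of flows whose initial times and measures converge has a subsequence whose curves and running rewards converge uniformly to those of a flow. If all the flows follow one feedback, so does the limit.
\item Every feedback is followed by some flow, from every initial condition.
\end{enumerate}
\end{Lemma}
\begin{proof}[\textbf{Proof.}]
For bounded Borel coefficients, a weakly continuous probability solution of the Fokker--Planck equation is the curve of marginals of a solution of the martingale problem \cite[Theorem 2.5]{Trevisan}. Applying this to each label gives a weak solution. To transfer it to the given space, draw $X$ from its conditional law given the initial pair and the Brownian increments, as in the Yamada--Watanabe construction \cite[Section 5.3.D]{KS}. This proves 1).

By 1), the curves in 2), extended as constants before their initial times, are uniformly $1/2$-H\"older and have uniformly integrable second moments. We apply the Arzel\`a--Ascoli theorem, extract a weak limit of the measures $\kappa_r(e,da)\nu_r(de)dr$, and pass to the limit using \ref{AssA}. The same argument applied to Euler schemes gives 3).
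\end{proof}

For a feedback we use $\Sigma=(\sqrt{\kappa_l}\,\sigma(\cdot,a_l))_l$, with one Brownian motion $B^l$ for each entry of the list, unless otherwise stated.

\paragraph{Value functions.}
The \emph{upper value function} is
\[
\ov(t,\mu):=\max\big\{F_{t,T}+\mathbf g(\nu_T):\text{ flows without labels starting from }(t,\mu)\big\}.
\]
This is the usual value function of the control problem for \eqref{SDE} in weak formulation. Indeed, every solution of \eqref{SDE} gives a flow. Conversely, by convexity and measurable selection the kernel of a flow can be replaced by a Dirac kernel, and then Lemma \ref{L:Flows}-1) applies.

For $t\leq s$ and $w$ bounded and lower semicontinuous on $\Pc_2(\R^d)$, set
\begin{equation}\label{S}
S_{t,s}w(\mu):=\sup_{I,\,(a_i),\,\nu}\ \min\big\{F_{t,s}+w(\nu_s)\big\}.
\end{equation}
The supremum is over finite sets $I$, actions $(a_i)_{i\in I}$, and $\nu\in\Pc_2(\R^d\times I)$ with first marginal $\mu$. The minimum is over the flows from $(t,\nu)$ following the feedback $(x,i)\mapsto\delta_{a_i}$. Thus the controller divides the population into groups, assigns a constant action to each group, and receives the reward of the worst solution. For a finite set $\Pi\subset[0,T]$ containing $T$, whose points in $(t,T]$ are $t_1<\cdots<t_n$, let
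\[
v_\Pi(t,\cdot):=S_{t,t_1}S_{t_1,t_2}\cdots S_{t_{n-1},t_n}\mathbf g,\qquad v_\Pi(T,\cdot):=\mathbf g .
\]
The \emph{lower value function} is $\uv:=\sup_\Pi v_\Pi$. Both value functions are bounded and equal $\mathbf g$ at time $T$. Concatenation of flows shows that $\uv\leq\ov$.

\section{Master Bellman equation}\label{S:HJB}

We use the test functions of \cite{CGKPR}. The class $C_2^{1,2}$ consists of the continuous functions $\varphi$ on $[0,T]\times\Pc_2(\R^d)$ whose lifting to $L^2$ has a continuous Fr\'echet derivative, whose derivatives $\partial_t\varphi$, $\partial_\mu\varphi$, $\partial_x\partial_\mu\varphi$ are jointly continuous, and which satisfy $|\partial_\mu\varphi|+|\partial_x\partial_\mu\varphi|\leq C(1+|x|^2)$. We denote by $\Hc\varphi(t,\mu)$ the left-hand side of the first equation in \eqref{HJB}, with $\varphi$ in place of $u$. It is continuous in $(t,\mu)$.

\begin{Definition}
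A bounded upper semicontinuous function $u$ is a viscosity subsolution of \eqref{HJB} if $u(T,\cdot)\leq\mathbf g$ and $\Hc\varphi(t,\mu)\geq0$ whenever $\varphi\in C_2^{1,2}$ and $u-\varphi$ has a global maximum at $(t,\mu)\in[0,T)\times\Pc_2(\R^d)$. Supersolutions are bounded and lower semicontinuous, and are defined with minima and the opposite inequalities. A viscosity solution is a function which is both a subsolution and a supersolution.
\end{Definition}

\begin{Proposition}\label{P:Exist}
The function $\ov$ is a viscosity subsolution of \eqref{HJB}, and $\uv$ is a viscosity supersolution.
\end{Proposition}
\begin{proof}[\textbf{Proof.}]
Lemma \ref{L:Flows}-2) shows that $\ov$ is upper semicontinuous. Along an optimal flow, $\ov(t,\mu)\leq F_{t,s}+\ov(s,\nu_s)$. If $\ov-\varphi$ has a maximum at $(t,\mu)$, It\^o's formula \cite[Theorem 3.3]{CGKPR} therefore gives $\int_t^s\Hc\varphi(r,\nu_r)\,dr\geq0$ for all $s>t$. Hence $\Hc\varphi(t,\mu)\geq0$.

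If $\mu_n\to\mu$, optimal couplings turn any labelling $\nu$ of $\mu$ into labellings $\nu_n\to\nu$ of $\mu_n$. By Lemma \ref{L:Flows}-2), the map $(t,\mu)\mapsto S_{t,s}w(\mu)$ is thus lower semicontinuous on $[0,s]\times\Pc_2(\R^d)$. Since $S_{s,s}$ is the identity, $v_\Pi$ and $\uv$ are lower semicontinuous. Keeping the labels at an intermediate time $r$ shows that $S_{t,s}\leq S_{t,r}S_{r,s}$, so $v_\Pi$ increases with $\Pi$.

Let $\uv-\varphi$ have a minimum at $(t,\mu)$, with $t<T$. Take a Borel map $\mathrm a\colon\R^d\to A$ with finite range, and give a particle starting from $x$ the label and the action $\mathrm a(x)$. Fix $s>t$. For $\Pi\ni s$, the corresponding flows with $F_{t,s}+v_\Pi(s,\nu_s)\leq\uv(t,\mu)$ form a non-empty compact set, which decreases with $\Pi$. A flow in the intersection satisfies $F_{t,s}+\varphi(s,\nu_s)\leq\varphi(t,\mu)$. Apply It\^o's formula, divide by $s-t$, let $s\downarrow t$, and take the supremum over $\mathrm a$. This gives $\Hc\varphi(t,\mu)\leq0$.
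\end{proof}

\section{Variational principle and monotone flows}\label{S:VP}

Fix a smooth $\chi$ on $\R^d$ with $0\leq\chi\leq|x|^2$, which vanishes for $|x|\leq1$ and equals $|x|^2$ for $|x|\geq2$. Put $\chi_r(x):=r^2\chi(x/r)$, so that $|D\chi_r|\leq C|x|1_{\{|x|\geq r\}}$ and $|D^2\chi_r|\leq C1_{\{|x|\geq r\}}$. The next lemma plays the role of the Borwein--Preiss principle in \cite{CGKPR}. Its perturbation is linear in the measure.

\begin{Lemma}\label{L:VP}
Let $\Phi\colon[0,T]\times\Pc_2(\R^d)\to\R$ be lower semicontinuous and bounded from below, and let $\eps>0$. There are radii $r_l$ such that, with $\zeta=\eps\sum_{l\geq1}2^{-l}\chi_{r_l}$, the function $\Phi+\langle\zeta,\cdot\rangle$ attains its minimum, and this minimum is at most $\inf\Phi+\eps$.
\end{Lemma}
\begin{proof}[\textbf{Proof.}]
Set $\Phi_0=\Phi$ and $\Phi_l=\Phi_{l-1}+\eps2^{-l}\langle\chi_{r_l},\cdot\rangle$, with $r_l$ so large that $\inf\Phi_l\leq\inf\Phi_{l-1}+\eps4^{-l}$. Choose $z_n=(t_n,\mu_n)$ with $\Phi_n(z_n)\leq\inf\Phi_n+\eps4^{-n}$. For $l\leq n$,
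\[
\eps2^{-l}\langle\chi_{r_l},\mu_n\rangle\leq\Phi_n(z_n)-\inf\Phi_{l-1}\leq3\eps4^{-l}.
\]
Hence $(z_n)$ is relatively compact. A limit point $z$ satisfies $\Phi_l(z)\leq\sup_n\inf\Phi_n$ for every $l$. Letting $l\to\infty$ proves both claims.
\end{proof}

A \emph{weight} is a function $\Theta=\varsigma(1+|x|^2+\sum_{l\geq1}\chi_{R_l})$, with $\varsigma>0$, $R_1\geq1$ and $R_{l+1}\geq2R_l$. Let $\Theta_n$ be obtained by keeping the terms with $l\leq n$. At most $1+\log_2^+|x|$ terms of the series are non-zero at $x$. Therefore $|L^a_{t,\nu}\Theta_n|\leq\lambda\Theta_n$, with a constant $\lambda$ independent of $n$ and of the weight. The function
\[
\Mc(t,\nu):=\ex^{-\lambda t}\langle\Theta,\nu\rangle\in(0,\infty]
\]
is thus non-increasing along every flow. Its sublevel sets are compact, since $\Theta/|x|^2\to\infty$. Every measure in $\Pc_2$ integrates some weight.

A \emph{cylindrical function} on $[0,T]\times\Pc_2(E)$ has the form $\varphi(t,\nu)=G(t,\langle\psi,\nu\rangle)$, with $G$ smooth and $\psi\in C_c^\infty(E;\R^n)$. We extend $\Hc$ to such functions by
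\[
\Hc\varphi(t,\nu):=\partial_t\varphi(t,\nu)+\int_E\max_{a\in A}\big\{L^a_{t,\nu}\phi(e)+f(t,x,\nu,a)\big\}\nu(de),\qquad\phi:=D_yG(t,\langle\psi,\nu\rangle)\cdot\psi,
\]
where $D_yG$ is the gradient of $G$ in its second argument.

\begin{Definition}
A bounded lower semicontinuous function $u$ on $[0,T]\times\Pc_2(\R^d)$ has property $(\mathrm P_I)$ if, for every weight and every cylindrical function $\varphi$ on $[0,T]\times\Pc_2(\R^d\times I)$, the function $u+\Mc-\varphi$ has a minimum point at which $t=T$ or $\Hc\varphi\leq0$.
\end{Definition}

\begin{Lemma}\label{L:P}
Every supersolution has property $(\mathrm P_{\{1\}})$. If $u$ is a subsolution and $\varphi$ is cylindrical on $[0,T]\times\Pc_2(\R^d)$, then $u-\Mc-\varphi$ has a maximum point at which $t=T$ or $\Hc\varphi\geq0$.
\end{Lemma}
\begin{proof}[\textbf{Proof.}]
Let $u$ be a supersolution and let $\Mc_n$ correspond to $\Theta_n$. Lemma \ref{L:VP}, with $\Phi=u+\Mc_n-\varphi$ and $\eps=1/n$, gives $\zeta_n$ and a minimum point $(t_n,\mu_n)$. The function $\varphi-\Mc_n-\langle\zeta_n,\cdot\rangle$ belongs to $C_2^{1,2}$. If $t_n<T$, the supersolution property and $|L^a\Theta_n|\leq\lambda\Theta_n$ give
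\[
\Hc\varphi(t_n,\mu_n)\leq\frac Cn\int(1+|x|)\,\mu_n(dx).
\]
The numbers $\langle\Theta_n,\mu_n\rangle$ are bounded, so $\int_{|x|\geq2R_l}|x|^2d\mu_n\leq C/l$ for $n\geq l$. Hence $(t_n,\mu_n)$ has a limit point. Since $\Mc_n\uparrow\Mc$, this point minimizes $u+\Mc-\varphi$, and we conclude by continuity of $\Hc\varphi$. For a subsolution, use $\Phi=-u+\Mc_n+\varphi$.
\end{proof}

\begin{Proposition}\label{P:Monotone}\
\begin{enumerate}[\upshape1)]
\item Let $u$ have property $(\mathrm P_I)$. For every $t\leq s$, every $\nu\in\Pc_2(E)$ and every feedback $\kappa$ on $[t,s]$, some flow from $(t,\nu)$ follows $\kappa$ and satisfies $u(r,\nu_r)+F_{t,r}\leq u(t,\nu)$ for all $r\in[t,s]$.
\item Let $u$ be a subsolution. From every $(t,\mu)$ there is a flow with $u(r,\nu_r)+F_{t,r}\geq u(t,\mu)$ for all $r\in[t,T]$.
\end{enumerate}
\end{Proposition}
\begin{proof}[\textbf{Proof.}]
1) Extend $\kappa$ continuously to all times in $[0,T]$, and take a weight with $\Mc(t,\nu)<\infty$. Let $(\psi_j)$ be dense in $C_c^\infty(E)$ for the $C_b^2$ norm. Set
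\[
\Psi_n(r,\nu'):=\big(r,\langle\psi_1,\nu'\rangle,\ldots,\langle\psi_n,\nu'\rangle\big),\qquad w(y):=\min\Big\{u+\Mc+\frac n2|\Psi_n-y|^2\Big\}.
\]
Start from $y_0=\Psi_n(t,\nu)$. Given $y_k$, let $z_k=(t_k,\nu^k)$ be a minimum point provided by $(\mathrm P_I)$ for $\varphi=-\frac n2|\Psi_n-y_k|^2$. Let $V_k\in\R^{1+n}$ and $f_k$ be the integrals of $(1,L^a_{z_k}\psi_1,\ldots,L^a_{z_k}\psi_n)$ and of $f(t_k,x,\nu^k,a)$ against $\kappa(t_k,e,\nu^k)(da)\,\nu^k(de)$. If $t_k<T$, then
\[
n\big(y_k-\Psi_n(z_k)\big)\cdot V_k+f_k\leq\Hc\varphi(z_k)\leq0 .
\]
Put $y_{k+1}=y_k+hV_k$. As $|V_k|$ is bounded in terms of $n$ only, we can fix $h\leq1/n$ so that $w(y_{k+1})\leq w(y_k)-hf_k+h/n$. Summing,
\begin{equation}\label{Aiming}
(u+\Mc)(z_k)+\frac n2|\Psi_n(z_k)-y_k|^2+h\sum_{l<k}f_l\ \leq\ (u+\Mc)(t,\nu)+\frac Tn .
\end{equation}
So the points $z_k$ stay in a compact set independent of $n$, and $|\Psi_n(z_k)-y_k|\leq Cn^{-1/2}$. In particular $|t_k-t-kh|\leq Cn^{-1/2}$, and the construction continues as long as $t+kh<T-Cn^{-1/2}$.

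Consider the curve equal to $\nu^k$ on $[t+kh,t+(k+1)h)$. Its integral against $\psi_j$ is uniformly close to a Lipschitz function whose constant does not depend on $n$. A subsequence of these curves therefore converges locally uniformly on $[t,T)$, and the limit extends continuously to $T$. The relation $y_k=y_0+h\sum_{l<k}V_l$ shows that the limit is a flow from $(t,\nu)$ following $\kappa$. By \eqref{Aiming} and lower semicontinuity, it satisfies the required inequality up to the error $\Mc(t,\nu)$. Finally, let $\varsigma\to0$ in the weight and use Lemma \ref{L:Flows}-2).

2) Repeat the argument for $-u$ and $-f$, using the second part of Lemma \ref{L:P}. At $z_k$, replace the feedback by a Borel kernel attaining the maximum in $\Hc$. The kernel of the limit flow is obtained by disintegrating a weak limit of the joint measures of time, state and action.
\end{proof}

\section{Splitting of the population}\label{S:Split}

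\begin{Theorem}\label{T:Split}
Let $u$ have property $(\mathrm P_I)$. Suppose either that Assumption \ref{AssN} holds, or that Assumption \ref{AssH} holds and $u$ is continuous. Then $u$ has property $(\mathrm P_{I\times\{1,2\}})$.
\end{Theorem}
\begin{proof}[\textbf{Proof.}]
Fix a weight and a cylindrical function $\varphi=G(t,\langle\psi,\cdot\rangle)$ on $[0,T]\times\Pc_2(E\times\{1,2\})$. For $\delta\in(0,1)$, set
\[
\Dc(\mu):=\iint\ex^{-|x-y|}\mu(dx)\mu(dy),\qquad\Uc:=u+\Mc+\delta\Dc .
\]
The function $\ex^{-|x|}$ is Lipschitz and semiconcave. Hence there is $C_0=C_0(K)$ such that $\ex^{-|X_r-\hat X_r|}-C_0r$ is a supermartingale whenever $X,\hat X$ are independent It\^o processes with coefficients bounded by $K$. The flows of Proposition \ref{P:Monotone}-1) therefore satisfy
\begin{equation}\label{Umonotone}
\Uc(r,\nu_r)+F_{t,r}\leq\Uc(t,\nu_t)+C_0\delta(r-t).
\end{equation}
Let $(t_0,\tilde\nu)$ minimize $\Uc-\varphi$. We shall prove that
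\begin{equation}\label{Goal}
t_0<T\quad\Longrightarrow\quad\Hc\varphi(t_0,\tilde\nu)\leq C_0\delta .
\end{equation}
This suffices, because as $\delta\to0$ these points accumulate at a minimum point of $u+\Mc-\varphi$.

We shift time so that $t_0=0$. Write $\tilde\nu(de,\{j\})=\pi_j(e)\nu(de)$, with $\nu\in\Pc_2(E)$. Let $\phi$ be associated with $\varphi$ at $(0,\tilde\nu)$, and put
\[
\phi_j:=\phi(\cdot,j),\qquad\ell_j(e,a):=L^a_{0,\nu}\phi_j(e)+f(0,x,\nu,a),\qquad\ell_j^*(e):=\max_{a\in A}\ell_j(e,a).
\]
Thus $\Hc\varphi(0,\tilde\nu)=\partial_t\varphi(0,\tilde\nu)+\sum_j\int\ell_j^*\pi_j\,d\nu$. By minimality, if $\langle\psi,\tilde\nu'-\tilde\nu\rangle=O(h)$, then
\begin{equation}\label{Contact}
h\,\partial_t\varphi(0,\tilde\nu)+\langle\phi,\tilde\nu'-\tilde\nu\rangle\ \leq\ \Uc(h,\tilde\nu')-\Uc(0,\tilde\nu)+O(h^2).
\end{equation}
Fix $\eps\in(0,1)$. Constants $C_\varphi$ depend only on $\varphi$ and $K$. Constants $C$ may also depend on $\delta$, $\eps$ and the objects fixed below, but not on the small times $h,\eta\leq1$. The symbol $o(\cdot)$ refers to $h\to0$, and $\|\cdot\|$ is the $L^2$ norm of a random variable. The rest of the proof has five steps.

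\medskip
\noindent\emph{Step I. The non-atomic part.}
By Lyapunov's convexity theorem, we can replace $\pi_1$ by an indicator function outside the atoms of $\nu$, and $\pi_2$ by $1-\pi_1$, without changing $\langle\psi,\tilde\nu\rangle$ or $\sum_j\int\ell_j^*\pi_j\,d\nu$. This affects neither the minimality of $(0,\tilde\nu)$ nor the value of $\Hc\varphi$. So we may assume that the new label is a function of $e$ outside the atoms.

Let $\Gamma$ be a finite set of atoms such that the other atoms have total mass at most $\eps$. For $e\in\Gamma$, choose $a_j=a_j^e$ maximizing $\ell_j(e,\cdot)$. There is a feedback $\kappa^0$, depending only on $e$ and with Lipschitz square roots of its weights, which equals $\pi_1(e)\delta_{a_1}+\pi_2(e)\delta_{a_2}$ in a neighborhood of each $e\in\Gamma$ and satisfies
\begin{equation}\label{NearOpt}
\sum_j\int_{E\setminus\Gamma}\Big(\ell_j^*(e)-\int\ell_j(e,a)\,\kappa^0(e,da)\Big)\pi_j(e)\,\nu(de)\leq C_\varphi\eps .
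\end{equation}
To construct it, choose on the non-atomic part an $\eps$-optimal Borel action with finitely many values. It is constant on each of finitely many disjoint compact sets, which avoid $\Gamma$ and carry this part up to mass $\eps$. Then use a partition of unity made of squares of smooth functions.

Let $(\nu_s)$ be a flow from $(0,\nu)$ given by Proposition \ref{P:Monotone} for $\kappa^0$. Take $(X_0,\iota,J)$ of law $\tilde\nu$, put $\be=(X_0,\iota)$, and realize the flow by a process $X$ as in Lemma \ref{L:Flows}. Denote by $f_s$ the running reward of $X$, averaged under the feedback. For every Borel set $E'\subset E$, It\^o's formula and dominated convergence give
\begin{equation}\label{Expansion}
\E\Big[1_{\{\be\in E'\}}\Big(\phi_J(X_h,\iota)-\phi_J(\be)+\int_0^hf_s\,ds\Big)\Big]
=h\,\E\Big[1_{\{\be\in E'\}}\int\ell_J(\be,a)\,\kappa^0(\be,da)\Big]+o(h).
\end{equation}
If $\nu$ has no atoms, take for $\tilde\nu'$ the law of $(X_h,\iota,J)$. Then \eqref{Umonotone} and \eqref{Contact}--\eqref{Expansion} yield $\Hc\varphi(0,\tilde\nu)\leq C_0\delta+C_\varphi\eps$, and \eqref{Goal} follows.

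\medskip
\noindent\emph{Step II. The volatility at the atoms.}
The process $X$ can be constructed in the same way for any feedback. In every case, \eqref{Contact} and the monotonicity of $u+F$ and of $\Mc$ give $\Dc(\nu_s)\geq\Dc(\nu)-Cs$. Let $e=(x_e,i)$ be an atom, and let $\hat X$ be an independent copy of $X$. Using the supermartingale property outside the event that both start from $e$, we obtain
\begin{equation}\label{Spread}
\E\big[1-\ex^{-|X_s-\hat X_s|}\,\big|\,\be=\hat\be=e\big]\leq Cs .
\end{equation}
For the constant feedback $\delta_a$, the conditional law of $(X_s-\hat X_s)/\sqrt s$ converges to a centered Gaussian law with covariance $2(\sigma\sigma\trans)(0,x_e,\nu,a)$. By \eqref{Spread} and Fatou's lemma, $\sigma(0,x_e,\nu,a)=0$ for every $a$. Under \ref{AssN} there are thus no atoms, and the proof is complete. \emph{From now on \ref{AssH} holds and $u$ is continuous.}

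For $e\in\Gamma$, let $b_j$ and $\mathrm f_j$ be the values of $b$ and $f$ at $(0,x_e,\nu,a_j)$, and set
\[
p_j:=D\phi_j(e),\qquad p:=p_1-p_2,\qquad\Delta:=p\cdot(b_1-b_2).
\]
Since the volatility vanishes, $\ell_j^*(e)=p_j\cdot b_j+\mathrm f_j$. The optimality of $a_1,a_2$ gives $0\leq\Delta\leq C_\varphi$, and
\begin{equation}\label{Defect}
\sum_j\pi_j\int\ell_j(e,a)\,\kappa^0(e,da)=\sum_j\pi_j\ell_j^*(e)-\pi_1\pi_2\Delta .
\end{equation}
So $\kappa^0$ needs to be improved only on the set $\Gamma^*$ of those $e\in\Gamma$ with $\pi_1\pi_2\Delta>0$.

We return to the process $X$ following $\kappa^0$. For $e\in\Gamma^*$ put $\sigma_j(s):=\sigma(s,x_e,\nu_s,a_j)$. A subscript $e$ denotes conditioning on $\{\be=e\}$. We claim that
\begin{equation}\label{Ballistic}
\int_0^s\big(|\sigma_1|^2+|\sigma_2|^2\big)dr\leq Cs^2,\qquad\|X_s-x_e\|_e\leq Cs .
\end{equation}
Write $X_s-x_e=N_s+N'_s$, where $N_s=\sum_j\sqrt{\pi_j}\int_0^s\sigma_j\,dB^j$ is Gaussian. Set $n(s)=\|N_s\|$ and $n'(s)=\sup_{r\leq s}\|N'_r\|_e$. The volatility of $X$ is $\gamma$-H\"older in the state, so
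\[
n'(s)\leq Ks+C\sqrt s\,\big(n(s)+n'(s)\big)^\gamma .
\]
As $\gamma>1/2$, Young's inequality gives $n'(s)\leq\eps'n(s)+C_{\eps'}s$ for every $\eps'>0$. The left-hand side of \eqref{Spread} is at least $c_0n(s)-2n'(s)$, with $c_0>0$ depending only on $d$ and $K$. Taking $\eps'=c_0/4$ gives $n(s)\leq Cs$, and \eqref{Ballistic} follows.

\medskip
\noindent\emph{Step III. A feedback which opens the atoms.}
Fix a small $h$. The following construction is made for each $e\in\Gamma^*$. Put $c:=\gamma-1/2$, $q_j:=\sigma_j\trans p$, and
\[
Q(s,\theta):=\theta|q_1(s)|^2+(1-\theta)|q_2(s)|^2+s^2,\qquad V(s):=\int_0^s\big(Q(r,0)+Q(r,1)\big)dr .
\]
By \eqref{Ballistic}, $\sqrt{V(s)}\leq C_1s$. We open the atom at a time after which the noise has no sudden burst. Precisely, let $\tau$ maximize
\[
s\longmapsto\sqrt{V(s)}-(C_1+1)\,\eps^{-c/2}\,s\,(s/h)^{c/2}
\]
on $[0,h]$, and set $R(s):=s-\tau+\sqrt{V(\tau)}$. The maximized function vanishes at $0$ and is negative on $[\eps h,h]$. Comparing its value at $\tau$ with its values at $0$ and at $s\in[\tau,h]$, we get
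\begin{equation}\label{Scales}
\tau\leq\eps h,\qquad s\,(s/h)^{c/2}\leq2R(s)\leq Cs,\qquad\sqrt{V(s)}\leq R(\tau)+C(s/h)^{c/2}(s-\tau).
\end{equation}

Choose, independently of $h$, a random variable $U$ with values in an interval $[\eps_0,1-\eps_0]\subset(0,1)$, whose density lies between two positive constants there, such that
\[
\E U=\pi_1,\qquad\E U^2\geq\pi_1-\eps .
\]
It is enough to take its law close to the Bernoulli law of parameter $\pi_1$. Let $U_r=\pi_1$ for $r\leq\tau$ and $U_r=U$ for $r>\tau$. With an independent real Brownian motion $W$, define
\[
Y_s:=\int_0^s(p\cdot b_2+\Delta\,U_r)\,dr+\int_0^s\sqrt{Q(r,U_r)}\,dW_r,\qquad\vartheta(s,z):=\E[U\,|\,Y_s=z].
\]
The process $Y$ models the motion, in the direction $p$, of a particle that remembers its label. The function $\vartheta$ gives its Markovian projection, in the sense of \cite{Gyongy}. It is continuous on $(0,h]\times\R$ and equals $\pi_1$ for $s\leq\tau$. By Lemma \ref{L:Mixture},
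\begin{equation}\label{Mixture}
|\partial_z\vartheta(s,\cdot)|\leq C/R(s),\qquad\text{the density of }Y_s\text{ is at most }C/R(s),\qquad s\in[\tau,h],\ s>0 .
\end{equation}

For $s\leq h$, $|x-x_e|\leq s^{1/(2\gamma)}$ and $\Wc_2(\nu',\nu)\leq h^{1/4}$, define $\hat\theta=\hat\theta(s,x,\nu')$ by
\[
p\cdot\big[\hat\theta\,b(s,x,\nu',a_1)+(1-\hat\theta)\,b(s,x,\nu',a_2)\big]=p\cdot b_2+\Delta\,\vartheta\big(s,p\cdot(x-x_e)\big).
\]
Since $b$ is continuous and $\Delta>0$, we have $\hat\theta-\vartheta=o(1)$ uniformly. This exact compensation of the drift is the reason why no modulus is needed for $b$. On the ball $|x-x_e|\leq s^{1/(2\gamma)}$, and for the label of $e$, replace the weights $(\pi_1,\pi_2)$ of $\kappa^0$ by $(\theta,1-\theta)$, where
\[
\theta:=\pi_1+\big(1-|x-x_e|\,s^{-1/(2\gamma)}\big)(\hat\theta-\pi_1).
\]
Doing this for all $e\in\Gamma^*$ defines a feedback $\kappa$ on $[\eta,h]$, for every $\eta>0$. We extend it to all $\nu'$ by a cut-off. The cut-off plays no role, since the flows below stay within $C\sqrt h$ of $\nu$.

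At time $\eta$ set $X'_\eta:=X_\eta$ on $\{\be\notin\Gamma^*\}$. On $\{\be=e\}$, with $e\in\Gamma^*$, set $X'_\eta:=x_e+Y_\eta\,p/|p|^2$, using an independent copy of $Y_\eta$. Let $(\nu'_s)_{s\in[\eta,h]}$ be a flow given by Proposition \ref{P:Monotone} for $\kappa$ and the law of $(X'_\eta,\iota)$, with running reward $F'$. Realize it by a process $X'$ driven by the same Brownian motions as $X$.

As $\eta\to0$ we have $\nu'_\eta\to\nu$. Moreover $\limsup\Mc(\eta,\nu'_\eta)\leq\Mc(0,\nu)$, because $\ex^{-\lambda s}\Theta(X_s)$ is a supermartingale and $\Theta$ has polynomial growth. By the continuity of $u$, which is used only here, and by \eqref{Umonotone}, we can fix $\eta\leq h^2$, smaller than every positive $\tau$, such that
\begin{equation}\label{Cost}
\Uc(h,\nu'_h)+F'_{\eta,h}\leq\Uc(0,\nu)+C_0\delta h+h^2 .
\end{equation}
The feedbacks $\kappa$ and $\kappa^0$ differ only on the shrinking balls, where
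\[
|\sigma(s,x,\nu'_s,a_j)|\leq|\sigma_j(s)|+C\sqrt s+C\,\Wc_2(\nu'_s,\nu_s)^\gamma .
\]
By \eqref{Ballistic} and the boundedness of $b$, the function $y(s)=\sup_{\eta\leq r\leq s}\|X'_r-X_r\|$ therefore satisfies $y(s)\leq Cs+C\sqrt s\,y(s)^\gamma$. Hence $y(s)\leq Cs$, and
\begin{equation}\label{Close}
\Wc_2(\nu'_s,\nu_s)+\|X'_s-x_e\|_e\leq Cs,\qquad s\in[\eta,h],\ e\in\Gamma^* .
\end{equation}

\medskip
\noindent\emph{Step IV. The opened atom follows the model.}
Condition on $\{\be=e\}$, with $e\in\Gamma^*$, and put $Z_s:=p\cdot(X'_s-x_e)$. Let $k(s):=\sup_z|\P_e(Z_s\leq z)-\P(Y_s\leq z)|$. We prove that $k(h)=o(1)$.

With an additional independent Brownian motion $W'$, consider the scalar equation
\begin{equation}\label{Ideal}
d\zeta_s=(p\cdot b_2+\Delta\,\vartheta)\,ds+\sqrt\vartheta\,q_1\cdot dB^1_s+\sqrt{1-\vartheta}\,q_2\cdot dB^2_s+s\,dW'_s,\qquad\vartheta=\vartheta(s,\zeta_s).
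\end{equation}
Its coefficients are Lipschitz on $[\eta,h]$. Since $Q$ is affine in $\theta$, the laws of $Y_s$ solve its Fokker--Planck equation. By the superposition principle and pathwise uniqueness, a solution of \eqref{Ideal} which has the law of $Y$ at one time has it at all later times. Moreover, \eqref{Ideal} preserves the order of initial conditions. The probability of $\{\zeta_s\leq z\}$ is thus a monotone $[0,1]$-valued function of the starting point, so \eqref{Ideal} does not increase the Kolmogorov distance between two laws.

The process $Z$ solves \eqref{Ideal} up to an error $\mathsf b_s$ in the drift and an error $\mathsf s_s$ in the volatility. Put $|q|=|q_1|+|q_2|$ and $\mathsf d_s=|X'_s-x_e|$. The definition of $\kappa$, Assumption \ref{AssH} and \eqref{Close} give, both inside and outside the shrinking ball,
\[
|\mathsf b_s|\leq C\,\mathsf d_s\,s^{-1/(2\gamma)},\qquad|\mathsf s_s|\leq\big(o(1)+C\,\mathsf d_s\,s^{-1/(2\gamma)}\big)|q(s)|+C\big(\mathsf d_s^\gamma+s^\gamma\big).
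\]
Since $1-1/(2\gamma)\geq c$, it follows that
\begin{equation}\label{Errors}
\|\mathsf b_s\|_e\leq Cs^c,\qquad\|\mathsf s_s\|_e\leq o(1)|q(s)|+Cs^\gamma .
\end{equation}
We use the following consequence of Chebyshev's inequality. If $Y$ has density at most $C/R$ and $\|Z-\zeta\|\leq\epsilon R$, then the Kolmogorov distance from $Z$ to $Y$ exceeds that from $\zeta$ to $Y$ by at most $(C+1)\epsilon^{2/3}$.

If $\tau=0$, set $s_0=\eta$, so that $k(s_0)=0$. If $\tau>0$, set $s_0=\tau$. On $[\eta,\tau]$ the coefficients of \eqref{Ideal} do not depend on the state. By \eqref{Errors} and \eqref{Scales}, its solution started from $Z_\eta$ satisfies
\[
\|Z_\tau-\zeta_\tau\|_e\leq C\tau^{1+c}+o(1)\sqrt{V(\tau)}=o(1)R(\tau).
\]
So $k(s_0)=o(1)$ in both cases.

Define $s_n$ by $R(s_n)=R_n:=2^nR(s_0)$, and truncate the last interval at $h$. The interval $[s_n,s_{n+1}]$ has length at most $R_n$. On it, $\int|q|^2ds\leq CR_n^2$ by \eqref{Scales}, and $|\partial_z\vartheta|\leq C/R_n$ by \eqref{Mixture}. Restart $\zeta$ from $Z_{s_n}$. Gronwall's lemma applies with a constant independent of $n$, and gives $\|Z_s-\zeta_s\|_e\leq\epsilon_nR_n$ on this interval, where
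\[
\epsilon_n=C\big(s_{n+1}^c+s_{n+1}^\gamma R_n^{-1/2}\big)+o(1)\,\frac{\sqrt{V(s_{n+1})}}{R_n}.
\]
By \eqref{Scales}, $4R_n\geq s_{n+1}(s_{n+1}/h)^{c/2}\geq s_{n+1}^{1+c/2}$. So the first term is at most $Cs_{n+1}^{c/2}$. Using \eqref{Scales} again, and $R_n\leq Ch$, we get
\[
\epsilon_n\leq o(1)\big(2^{-n}+(s_{n+1}/h)^{c/2}\big)\leq o(1)\big(2^{-n}+(R_n/h)^{c/3}\big),
\]
uniformly in $n$. We have $k(s_{n+1})\leq k(s_n)+C\epsilon_n^{2/3}$. Summing two geometric series gives $k(h)=o(1)$. Since $Z_h/h$ and $Y_h/h$ are bounded in $L^2$, the $\Wc_1$ distance between the laws of $Z_h$ and $Y_h$ is $o(h)$.

\medskip
\noindent\emph{Step V. Recovery of the labels.}
Stay on $\{\be=e\}$, and let $\theta_s$ be the weight which $X'$ gives to $a_1$ at time $s$. By \eqref{Close} and the continuity of the coefficients,
\[
\E_eZ_h=h\,p\cdot b_2+\Delta\int_\eta^h\E_e\theta_s\,ds+o(h).
\]
By Step IV, $\E_eZ_h=\E Y_h+o(h)=h(p\cdot b_2+\Delta\pi_1)+o(h)$. Therefore $\int_\eta^h\E_e\theta_s\,ds=\pi_1h+o(h)$. Denoting by $f'_s$ the running reward of $X'$, we deduce
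\[
\E_e[X'_h-x_e]=h\sum_j\pi_jb_j+o(h),\qquad\E_e\int_\eta^hf'_s\,ds=h\sum_j\pi_j\mathrm f_j+o(h).
\]
Couple $X'_h$ with a copy of $(Y_h,U)$ so that $\E_e|Z_h-Y_h|=o(h)$. Given these variables, let $J'=1$ with probability $U$ and $J'=2$ otherwise. Then $\P_e(J'=j)=\pi_j$, and, since $\tau\leq\eps h$,
\[
\E_e\big[Z_h1_{\{J'=1\}}\big]=\E[Y_hU]+o(h)\geq h\big(\pi_1\,p\cdot b_1-2\Delta\eps\big)+o(h).
\]
Now $p_{J'}\cdot(X'_h-x_e)=p_2\cdot(X'_h-x_e)+Z_h1_{\{J'=1\}}$, and $J,J'$ have the same conditional law. Taylor's formula and \eqref{Close} thus give $\E_e[\psi(X'_h,\iota,J')-\psi(e,J)]=O(h)$, and
\begin{equation}\label{Gain}
\E_e\Big[\phi_{J'}(X'_h,\iota)-\phi_J(e)+\int_\eta^hf'_s\,ds\Big]\geq h\Big(\sum_j\pi_j\ell_j^*(e)-C_\varphi\eps\Big)+o(h).
\end{equation}

On $\{\be\notin\Gamma^*\}$ set $J':=J$. On this event the mean increment of $\psi$ is $O(h)$, by It\^o's formula. Moreover, \eqref{Expansion} with $E'=E\setminus\Gamma^*$ remains true for $X'$, because $\eta\leq h^2$ and the probability that such a particle visits a set where the feedback was modified tends to zero. Let $\tilde\nu'$ be the law of $(X'_h,\iota,J')$. Adding the contributions \eqref{NearOpt}, \eqref{Expansion}, \eqref{Defect} and \eqref{Gain}, we find
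\[
h\,\partial_t\varphi(0,\tilde\nu)+\langle\phi,\tilde\nu'-\tilde\nu\rangle+F'_{\eta,h}\geq h\big(\Hc\varphi(0,\tilde\nu)-C_\varphi\eps\big)+o(h).
\]
By \eqref{Contact} and \eqref{Cost}, the left-hand side is at most $C_0\delta h+O(h^2)$. Dividing by $h$ and letting $h\to0$, and then $\eps\to0$, proves \eqref{Goal}.
\end{proof}

\section{Comparison theorem and uniqueness}\label{S:Comparison}

\begin{Theorem}[Extremal solutions]\label{T:Extremal}
Let Assumption \ref{AssA} hold.
\begin{enumerate}[\upshape1)]
\item The function $\ov$ is the largest viscosity subsolution of \eqref{HJB}.
\item Under \ref{AssN}, $\uv$ is the smallest viscosity supersolution. Consequently, every subsolution lies below every supersolution if and only if $\uv=\ov$.
\item Under \ref{AssH}, every continuous viscosity supersolution lies above $\uv$.
\end{enumerate}
\end{Theorem}
\begin{proof}[\textbf{Proof.}]
Item 1) follows from Propositions \ref{P:Exist} and \ref{P:Monotone}-2). Let $u$ be a supersolution as in 2) or 3). By Lemma \ref{L:P} and repeated use of Theorem \ref{T:Split}, $u$ has property $(\mathrm P_I)$ for $I=\{1,2\}^n$ and every $n$. Any finite set of labels embeds in one of these. So Proposition \ref{P:Monotone}-1), with the feedback $(x,i)\mapsto\delta_{a_i}$, gives $u(t,\cdot)\geq S_{t,s}u(s,\cdot)$. Iterating, $u\geq v_\Pi$ for every $\Pi$. The remaining claims follow from Proposition \ref{P:Exist} and $\uv\leq\ov$.
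\end{proof}

\begin{Proposition}\label{P:NoGap}
Under Assumption \ref{AssU} or Assumption \ref{AssE}, we have $\uv=\ov$.
\end{Proposition}
\begin{proof}[\textbf{Proof.}]
The case \ref{AssE} is treated in Appendix \ref{SubS:Elliptic}. Under \ref{AssU} we use the compactness argument of \cite{GK}. Let $(Y,\alpha)$ solve \eqref{SDE} with initial law $\mu$ and total reward $\ov(t,\mu)$. There are controls $\alpha^n$ with finitely many values, constant on the intervals of a grid $\Pi_n$, which converge to $\alpha$ in $ds\otimes\P$-measure \cite[Lemma 3.2.6]{Krylov}.

We construct a solution $X^n$ with control $\alpha^n$ and $X^n_t=Y_t$, one interval $[t_k,t_{k+1}]$ at a time. Use $\alpha^n_{t_k}$ as the label, and choose a flow attaining the minimum in \eqref{S} for $w=v_{\Pi_n}(t_{k+1},\cdot)$. Realize it by Lemma \ref{L:Flows}-1), with $\Sigma=\sigma(\cdot,a_i)$ and the Brownian motion $B$ driving $Y$. The total reward of $(X^n,\alpha^n)$ is then at most $v_{\Pi_n}(t,\mu)\leq\uv(t,\mu)$.

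The laws of $(X^n,\alpha^n,Y,\alpha,B)$ are tight, the controls being viewed in the Polish space $L^0([t,T];A)$. The second moments are uniformly integrable. By Skorokhod's representation and \ref{AssA}, any limit has the form $(X,\alpha,Y,\alpha,B)$, where $B$ is a Brownian motion for the joint filtration, and $X,Y$ solve \eqref{SDE} with the same control and the same initial variable. By \ref{AssU}, $X=Y$. Hence the rewards of $(X^n,\alpha^n)$ converge to $\ov(t,\mu)$.
\end{proof}

\begin{Theorem}[Comparison]\label{T:Comparison}
Let Assumption \ref{AssA} hold. Let $u_1$ be a viscosity subsolution and $u_2$ a viscosity supersolution of \eqref{HJB}. Then $u_1\leq u_2$ on $[0,T]\times\Pc_2(\R^d)$ in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item Assumptions \ref{AssU} and \ref{AssN} hold;
\item Assumptions \ref{AssU} and \ref{AssH} hold, and $u_2$ is continuous;
\item Assumption \ref{AssE} holds.
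\end{enumerate}
\end{Theorem}
\begin{proof}[\textbf{Proof.}]
Assumption \ref{AssE} implies \ref{AssN}. In all three cases, Theorem \ref{T:Extremal} and Proposition \ref{P:NoGap} give $u_1\leq\ov=\uv\leq u_2$.
\end{proof}

\begin{Corollary}[Uniqueness]\label{C:Uniqueness}
Suppose that \ref{AssE} holds, or that \ref{AssU} holds together with \ref{AssN} or \ref{AssH}. Then the value function $\ov$ is continuous, and it is the unique viscosity solution of \eqref{HJB}.
\end{Corollary}
\begin{proof}[\textbf{Proof.}]
By Propositions \ref{P:Exist} and \ref{P:NoGap}, $\ov=\uv$ is a viscosity solution. Viscosity solutions are continuous by definition, so Theorem \ref{T:Comparison} applies to any two of them.
\end{proof}

Under the assumptions of \cite{CGKPR}, the strong value function considered there is a viscosity solution \cite[Theorem 3.8]{CGKPR}, and so it equals $\ov$.

We finally show that the moduli in Remark \ref{R:Osgood} are optimal. Non-uniqueness for transport equations with a continuous vector field goes back to \cite{CL}. The next example shows that in the Wasserstein space it persists under non-degenerate noise.

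\begin{Proposition}\label{P:Sharp}
Let $\omega\not\equiv0$ be a bounded concave modulus. Consider all data satisfying \ref{AssA} for which $\sigma$ is Lipschitz in $(x,\mu)$ and
\[
|b(t,x,\mu,a)-b(t,x',\mu',a)|\leq\omega\big(|x-x'|+\Wc_2(\mu,\mu')\big).
\]
Equation \eqref{HJB} has a unique viscosity solution for all such data if and only if $\int_{0+}dr/\omega(r)=\infty$. If the integral converges, there is an example with $\sigma=I_d$ and a continuum of solutions.
\end{Proposition}
\begin{proof}[\textbf{Proof.}]
If the integral diverges, \eqref{Osgood} holds with $\rho(r)=C(r+\sqrt r\,\omega(\sqrt r))$, and Corollary \ref{C:Uniqueness} applies. Otherwise, set
\[
z(\mu):=\int x_1\,\mu(dx),\qquad y(\mu):=\int_0^{z(\mu)}\frac{dr}{\omega(|r|)} .
\]
Take $A=[-1,1]$, $b=(a\,\omega(|z|),0,\ldots,0)$, $\sigma=I_d$, $f=a\cos y$ and $g=-\sin y$. We show that, for every $\theta\in[0,1]$, the bounded continuous function
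\[
u_\theta(t,\mu):=-\sin y(\mu)+\theta\,\big(T-t-|y(\mu)|\big)^+
\]
is a viscosity solution. By It\^o's formula, as in Proposition \ref{P:Exist}, the subsolution inequality holds at a point if $u_\theta+F$ is initially non-decreasing along some flow from that point. The supersolution inequality holds if it is initially non-increasing along all flows.

Suppose $z(\mu)\neq0$. Along any flow, for a short time, $y_s:=y(\nu_s)$ satisfies $\dot y_s=\E\alpha_s$. Hence $-\sin y_s+F_{t,s}$ is constant. The term $(T-s-|y_s|)^+$ is non-increasing, and it is constant for $\alpha=-\textup{sign}\,y(\mu)$. So both inequalities hold.

Suppose $z(\mu)=0$. The heat flow is a flow with control $\alpha=1$, and along it $u_\theta+F$ has derivative $1-\theta\geq0$. This gives the subsolution inequality. Translating $\mu$ by a small $r>0$ in the first coordinate decreases $u_\theta$ by at least $\sin(r/\omega(r))$, which is not $O(r)$. So no test function touches $u_\theta$ from below at $(t,\mu)$.
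\end{proof}

\begin{Remark}\upshape
The same example shows that Lipschitz dependence on the measure cannot be replaced by H\"older dependence in \ref{AssE}. The exponent $1/2$ of the logarithm allowed for $\sigma$ in case (a) is also optimal. Take $d=2$, no control, $b=f=0$, $g=1\wedge|x_1|$ and $\sigma=\textup{diag}(\omega(\sqrt M),1)$, where $M=\int x_1^2\,d\mu$ and $\omega(r)=r\log^\theta(1/r)$ near $0$, with $\theta>1/2$. The equation $\dot M=\omega(\sqrt M)^2$, $M(0)=0$, has both the zero solution and a positive one. Hence $\uv(0,\delta_0)=0<\ov(0,\delta_0)$, and comparison of semicontinuous solutions fails by Proposition \ref{P:Exist}.
\end{Remark}

\appendix
\section{Gaussian mixtures and uniformly elliptic problems}\label{S:App}

\subsection{An estimate for Gaussian mixtures}

\begin{Lemma}\label{L:Mixture}
Let $U$ take values in $[\eps_0,1-\eps_0]\subset(0,1)$, with a density lying between two positive constants there. Let $\varrho$ be an affine function on $\R$ with $\varrho(0),\varrho(1)\geq0$ and $M:=\varrho(0)+\varrho(1)>0$. Let $D>0$ and $Y=DU+\sqrt{\varrho(U)}\,N$, where $N$ is an independent standard Gaussian variable. Then the density of $Y$ and the Lipschitz constant of $\vartheta(y)=\E[U\,|\,Y=y]$ are at most $C/(D+\sqrt M)$, where $C$ depends only on the law of $U$.
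\end{Lemma}
\begin{proof}[\textbf{Proof.}]
By scaling we may take $D=1$. On the range of $U$ we have $\eps_0M\leq\varrho\leq M$. So the density of $Y$ is at most $\eps_0^{-1/2}$ times that of $U+\sqrt MN$, which is at most $C\min(1,M^{-1/2})$.

Fix $y$ and put $\Xi(r)=(y-r)^2/(2\varrho(r))$. Up to a factor bounded above and below, the conditional density of $U$ is the normalization of $\ex^{-\Xi}$ on $[\eps_0,1-\eps_0]$. Its variance $\mathsf v$ is therefore at most $C$ times the variance of the latter law. Direct computation gives
\[
\Xi'(r)=-\frac{(y-r)(\varrho(r)+\varrho(y))}{2\varrho(r)^2},\qquad\Xi''(r)=\frac{\varrho(y)^2}{\varrho(r)^3},\qquad\frac d{dr}\,\frac{y-r}{\varrho(r)}=-\frac{\varrho(y)}{\varrho(r)^2}.
\]
Since $-\vartheta'(y)$ is the conditional covariance of $U$ and $(y-U)/\varrho(U)$, we obtain
\[
|\vartheta'(y)|\leq C\,|\varrho(y)|\,M^{-2}\,\mathsf v .
\]
Suppose $|\varrho(y)|\geq\eps_0M/2$. The variance bound for uniformly log-concave laws gives $\mathsf v\leq C\min(1,M^3/\varrho(y)^2)$. Hence $|\vartheta'(y)|\leq C$. Using $\min(1,x)\leq\sqrt x$, we also get $|\vartheta'(y)|\leq CM^{-1/2}$.

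Suppose $|\varrho(y)|<\eps_0M/2$. As $|\varrho'|\leq M$, on the range of $U$ we have $|y-r|\geq\eps_0/2$, and so $|\Xi'|\geq\eps_0^2/(8M)$. Comparison with an exponential law gives $\mathsf v\leq C\min(1,M^2)$. Hence $|\vartheta'(y)|\leq C\min(M^{-1},M)\leq C\min(1,M^{-1/2})$.
\end{proof}

For $s>\tau$, estimate \eqref{Mixture} follows after a translation, with $D=\Delta\,(s-\tau)$ and $M\geq V(s)/C$. For $s=\tau>0$ it is immediate, since $Y_\tau$ is Gaussian and independent of $U$.

\subsection{Equality of the value functions in the elliptic case}\label{SubS:Elliptic}

We prove Proposition \ref{P:NoGap} under Assumption \ref{AssE}. Fix $(t,\mu)$. Let $\mathcal C$ be the closure in $C([t,T];\Pc_2(\R^d))$ of the curves of marginals of It\^o processes with initial law $\mu$ and coefficients bounded by $K$. This set is convex and compact. The dynamics \emph{frozen at} a curve $\bmu=(\mu_s)$ are obtained by replacing $\P_{X_s}$ by $\mu_s$ in \eqref{SDE}. For the uniformly $1/2$-H\"older curves considered here, the frozen volatilities have a common modulus of continuity in $(s,x)$. We use three known facts about frozen dynamics.
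\begin{enumerate}[(F1)]
\item For a constant action or a feedback, the martingale problem is well posed. Its solution depends continuously on the initial point and on the coefficients \cite[Theorems 7.2.1 and 11.1.4]{SV}.
\item For $p>d+1$, the Bellman equation with a bounded running reward in $(t,T)\times B_R$, with zero terminal and lateral data, has a solution in $W^{1,2}_p$ \cite[Theorem 1.1]{DKL}. The estimate in that theorem localizes by the usual cut-off argument: if $w\in W^{1,2}_p$ and $w(T,\cdot)=0$, then its $W_p^{1,2}$ norm on $(t,T)\times B_1(x)$ is controlled by the $L^\infty$ norms of $w$ and of $\partial_sw+\sup_aL^aw$ on $(t,T)\times B_2(x)$.
\item It\^o's formula holds for $W^{1,2}_p$ functions, and every controlled process satisfies
\[
\E\int_t^T|\Phi(s,X_s)|\,ds\leq C\sup_x\|\Phi\|_{L^{d+1}((t,T)\times B_1(x))}.
\]
This is Krylov's estimate, applied between successive unit displacements of $X$; see \cite[Sections 2.2 and 2.10]{Krylov}.
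\end{enumerate}
A \emph{sampled feedback} draws an action from a feedback $\kappa(t_k,X_{t_k})$ at each time $t_k$ of a grid, and holds it until the next one. A \emph{rule} is a finite mixture of sampled feedbacks, the choice being made at time $t$.

Fix $q>2/\beta$, with conjugate exponent $q'$. For $\Lambda\geq1$, set
\[
\mathbf d(\bmu,\bnu):=\Big(\int_t^T\big(\ex^{-\Lambda s}d_\beta(\mu_s,\nu_s)\big)^{q'}ds\Big)^{1/q'}=\sup_{h\in\mathcal B}\int_t^T\langle h(s,\cdot),\nu_s-\mu_s\rangle\,ds ,
\]
where $\mathcal B$ is the convex set of bounded continuous $h$ with $\int_t^T(\ex^{\Lambda s}[h(s,\cdot)]_\beta)^q\,ds\leq1$.

\begin{Lemma}\label{L:Frozen}
There are $\Lambda\geq1$ and $\delta>0$, independent of the initial law, with the following property. Let $(Y,\alpha)$ be a controlled process for the dynamics frozen at $\bnu$. Let $h\in\mathcal B$, and let $k(s,x,a)$ be continuous with $|k|\leq\delta$. Then
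\[
\E\int_t^T(h+k)(s,Y_s,\alpha_s)\,ds\leq\sup\,\E\int_t^T(h+k)(s,X_s,\alpha'_s)\,ds+\frac12\,\mathbf d(\bmu,\bnu).
\]
The supremum is over the pairs $(X,\alpha')$ generated by sampled feedbacks for the dynamics frozen at $\bmu$, with the same initial law as $Y$.
\end{Lemma}
\begin{proof}[\textbf{Proof.}]
Let $L^a$ be the generator frozen at $\bmu$, and $P_r$ the heat semigroup. The bounded function $w_0(s,\cdot)=\int_s^TP_{r-s}h(r,\cdot)\,dr$ satisfies
\[
\ex^{\Lambda s}\big(|Dw_0|+|D^2w_0|\big)\leq C\int_s^T\ex^{-\Lambda(r-s)}(r-s)^{\beta/2-1}\,\ex^{\Lambda r}[h(r,\cdot)]_\beta\,dr\leq\eps_\Lambda .
\]
Here $\eps_\Lambda\to0$ as $\Lambda\to\infty$, by H\"older's inequality and $q>2/\beta$. So $k':=k+L^aw_0-\frac12\textup{tr}\,D^2w_0$ satisfies $|k'|\leq\eps'\ex^{-\Lambda s}$, with $\eps':=C\eps_\Lambda+\delta\ex^{\Lambda T}$.

Let $w_1$ solve $\partial_sw_1+\sup_a(L^aw_1+k')=0$ in $(t,T)\times B_R$, as in (F2). The maximum principle gives $|w_1|\leq\eps'\ex^{-\Lambda s}/\Lambda$. Hence $\hat w=\ex^{\Lambda s}w_1$ satisfies $|\hat w|\leq\eps'$ and $|\partial_s\hat w+\sup_aL^a\hat w|\leq2\eps'$. The function $w=w_0+w_1$ solves the Bellman equation with reward $h+k$. By (F2), with $p=q(d+1)$, and by (F3),
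\[
\E\int_t^{\tau_R}\Big(\ex^{\Lambda s}\big(|Dw|+|D^2w|\big)(s,Y_s)\Big)^qds\leq(C\eps')^q .
\]
Here $\tau_R\leq T$ is the exit time from $B_{R-2}$, and $C$ does not depend on $\Lambda$ or $R$. The two frozen sets of coefficients differ by at most $Cd_\beta(\mu_s,\nu_s)$, and $w$ is bounded uniformly in $R$. It\^o's formula and H\"older's inequality give
\[
\E\int_t^T(h+k)(s,Y_s,\alpha_s)\,ds\leq\E\,w(t,Y_t)+C\eps'\,\mathbf d(\bmu,\bnu)+o_R(1),
\]
where $w_1$ is extended by zero and $o_R(1)\to0$ as $R\to\infty$. Choose $\Lambda$, and then $\delta$, so that $C\eps'\leq1/2$.

By dominated convergence, some feedback attains the supremum in the equation for $w$ up to an arbitrarily small error in $L^{d+1}((t,T)\times B_R)$. By (F3), its reward is at least $\E\,w(t,Y_t)-o_R(1)$. By tightness and (F1), the rewards of its sampled versions converge to this reward as the mesh tends to zero. Let $R\to\infty$.
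\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P:NoGap} under \ref{AssE}.}]
We proceed in two steps.

\smallskip
\noindent\emph{Step I. Step controls have unique flows.}
Consider two flows competing in the minimum in \eqref{S}, with unlabelled curves $\bmu$ and $\bnu$. Apply Lemma \ref{L:Frozen} on their time interval to each label $i$, with $A$ replaced by $\{a_i\}$ and $k=0$. Averaging over the labels and taking the supremum over $h$ gives $\mathbf d(\bmu,\bnu)\leq\frac12\mathbf d(\bmu,\bnu)$. Thus $\bmu=\bnu$, and the flows coincide by (F1). Consequently, $\uv(t,\mu)$ is at least the total reward of any solution of \eqref{SDE} with initial law $\mu$ whose control has finitely many values and is constant on the intervals of a grid.

\smallskip
\noindent\emph{Step II. A fixed point argument.}
Let $(Y,\alpha)$ be optimal for $\ov(t,\mu)$, with curve $\bnu$. Put $k(s,x,a):=\delta f(s,x,\nu_s,a)/K$. For $\eps>0$, let $\mathcal C_\eps:=\{\bmu\in\mathcal C:\mathbf d(\bmu,\bnu)\leq\eps\}$, a convex compact set.

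Fix $\bmu\in\mathcal C_\eps$. The pairs $\big((\P_{X_s})_s,\ \E\int k(s,X_s,\alpha'_s)ds\big)$ generated by rules, for the dynamics frozen at $\bmu$, form a convex and relatively compact set. Apply Lemma \ref{L:Frozen} to $h\in\mathcal B$ and $\theta k$, for $\theta\in[0,1]$, and then the minimax theorem. We obtain a rule with
\begin{equation}\label{Rule}
\mathbf d\big((\P_{X_s})_s,\bnu\big)+\Big(\E\int_t^T\big(k(s,Y_s,\alpha_s)-k(s,X_s,\alpha'_s)\big)ds\Big)^+<\eps .
\end{equation}
By (F1), the same rule satisfies \eqref{Rule} for all frozen curves near $\bmu$. The inequality is preserved by mixing. A finite partition of unity on $\mathcal C_\eps$ therefore gives rules satisfying \eqref{Rule} for which $\bmu\mapsto(\P_{X_s})_s$ is a continuous map of $\mathcal C_\eps$ into itself.

By the Schauder--Tychonoff theorem this map has a fixed point $\bmu^\eps$. The corresponding process solves \eqref{SDE} with a control as in Step I. By compactness of $\mathcal C$, we have $\bmu^\eps\to\bnu$ uniformly in $\Wc_2$ as $\eps\to0$. By \eqref{Rule} and the continuity of $f$ and $g$, the lower limit of the total rewards is at least $\ov(t,\mu)$. Hence $\uv(t,\mu)\geq\ov(t,\mu)$.
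\end{proof}

\end{document}
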